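\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Negative variance of the replica block size in the GREM with simultaneous freezing and in the directed polymer on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first finite size correction which breaks Parisi's relations between the overlap probabilities $\av{Y_k}$ in tree models whose levels freeze together. For the Generalized Random Energy Model (GREM) of size $N$ this correction is of order $1/N$ and corresponds to a strictly \emph{negative} variance of the replica block size. This answers a question of Derrida and Mottishaw. A single formula covers gradual freezing, simultaneous freezing and all combinations of the two. We then treat the directed polymer on a tree of height $t$, without approximating it by a GREM. At and below the freezing temperature the variance is again negative, of order $1/t$, and its dependence on the overlap is explicit and universal. All results are proved with error bounds and without replicas.

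\smallskip
\noindent\textbf{Keywords.} replica symmetry breaking, finite size corrections, GREM, directed polymers.
\end{abstract}

\section{Introduction}

In the thermodynamic limit the overlaps of a mean field spin glass obey universal relations \cite{MPSTV,GG}. How these relations fail in a finite system is much less well understood \cite{CPV}. For the random energy model, Derrida and Mottishaw \cite{DM15,DM24} found that the failure can be described by letting the blocks of the Parisi matrix fluctuate in size, with a negative variance. In \cite{DM18} they found the same effect, at order $1/N$, in the GREM \cite{D85} with gradual freezing.

When all the levels of the GREM freeze simultaneously the corrections are larger, of order $N^{-1/2}$. At that order Parisi's relations still hold, and it was left open in \cite{DM18} whether a negative variance appears at the next one. The same question arises for the directed polymer on a tree \cite{DS}, whose leading correction was predicted in \cite{DM16} from a GREM approximation. Rigorous work on these models includes the limiting overlaps \cite{BK,Mallein} and, for branching Brownian motion, their decay at high temperature \cite{CP}. To our knowledge the next order has not been obtained in either model. We obtain it here in both.

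Let $Y_k(q)$ be the probability that $k$ configurations, drawn independently from the Gibbs measure of one sample, have all their mutual overlaps at least $q$. We write $\av{\cdot}$ for the average over samples. Parisi's scheme with blocks of size $\mu$ gives
\begin{equation}\label{eq:Parisi}
\av{Y_k}=F_k(1-\mu),\qquad F_k(z)=\frac{\Gamma(k-1+z)}{\Gamma(k)\Gamma(z)},
\end{equation}
and hence the relations $\av{Y_k}=F_k(\av{Y_2})$.

A fluctuating block size can be given an exact meaning in any finite system. Since $F_k$ is a polynomial of degree $k-1$, there is a unique linear form $P\mapsto\overline{P(\mu)}$ on polynomials such that $\overline{F_k(1-\mu)}=\av{Y_k}$ for all $k\ge1$. Its mean is $\overline\mu=1-\av{Y_2}$. In terms of its centred moments $c_j=\overline{(\mu-\overline\mu)^j}$, Taylor's formula reads
\begin{equation}\label{eq:Taylor}
\av{Y_k}=F_k(\av{Y_2})+\sum_{j=2}^{k-1}\frac{(-1)^jc_j}{j!}\,F_k^{(j)}(\av{Y_2}).
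\end{equation}
The variance of the block size is $c_2=2\av{Y_3}-\av{Y_2}-\av{Y_2}^2$.

Our first result (Theorem~\ref{th:grem}) is that in the GREM, at the overlap corresponding to level $p$,
\begin{equation}\label{eq:mainGREM}
\av{Y_k}=F_k(\av{Y_2})-\frac{D_p}{2\beta^2a_pN}\,F_k''(\av{Y_2})+O\!\left(N^{-3/2}\ln N\right),\qquad 0<D_p\le1 .
\end{equation}
Here $Na_p$ is the variance of the energies at that level, and $D_p$ is given by a Gaussian random walk conditioned to stay positive. Gradual freezing is the special case $D_p=1$. Since $D_p>0$ also for simultaneous freezing, the answer to the question of \cite{DM18} is yes.

Our second result (Theorem~\ref{th:polymer}) is that for the directed polymer on a tree of height $t$, with $0<q<1$,
\begin{equation}\label{eq:mainDP}
\av{Y_k}=F_k(\av{Y_2})-\frac{D(q)}{2\beta^2\sigma^2t}\,F_k''(\av{Y_2})+O\!\left(t^{-3/2}(\ln t)^C\right),
\end{equation}
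where
\begin{equation}\label{eq:Dq}
D(q)=3+\frac{2}{\pi}\frac{(1-2q)^2}{q(1-q)}\quad(\beta>\beta_c),\qquad
D(q)=1+\frac2\pi\frac{1-q}{q}\quad(\beta=\beta_c).
\end{equation}
The branching number and the distribution of the energies affect the amplitude only through $\beta_c$ and one constant $\sigma^2$.

We reach this order by computing the moments $c_j$ directly, from the exact formula \eqref{eq:exact} below, instead of expanding each $\av{Y_k}$. Only the leading shape of the travelling wave and of its derivatives is then needed. As a complement, section~\ref{sec:sign} shows that the sign of $c_2$ is fixed at every finite size by convexity and symmetry.

\section{Definition of the models}\label{sec:models}

Both models live on a tree with its root at level $\tau$ and its leaves at level $0$. In a \emph{regular} tree each vertex at level $s\ge1$ has $M_s\ge2$ children. In a \emph{Poisson} tree the numbers of children are independent Poisson variables of mean $M_s$. An edge from level $s$ to level $s-1$ carries an energy $-X$, where the variables $X$ are independent with density $\rho_s$.

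A configuration $\mathcal C$ is a path from the root to level $0$, and its energy $E_{\mathcal C}$ is the sum of the energies of its edges. The partition function is $Z_\tau=\sum_{\mathcal C}e^{-\beta E_{\mathcal C}}$. Two paths with $r$ common edges have overlap $r/\tau$. Throughout,
\[
q=r/\tau,\qquad p=\tau-r+1,\qquad 1\le p\le\tau ,
\]
so that $Y_k(q)$ is the probability that $k$ configurations pass through the same vertex at level $p-1$. For a Poisson tree, $\av{Y_k}$ is conditioned on the existence of a configuration. Translating $\rho_s$ does not change $Y_k$.

\paragraph{The GREM.} The height $\tau$ is fixed and $N\to\infty$. The tree is either regular or Poisson, $\rho_s$ is Gaussian with variance $Na_s$, and
\begin{equation}\label{eq:param}
\ln M_s=\tfrac12Na_sA_s^2+O(\ln N),\qquad \beta\ge A_1\ge A_2\ge\dots\ge A_\tau>0 .
\end{equation}
The Poisson GREM of \cite{DM18}, with intensities $C_se^{A_sE-\epsilon B_sE^2}$, is obtained for $\epsilon=1/N$ and $a_s=1/(2B_s)$. The freezing is gradual when the $A_s$ are distinct and simultaneous when they are equal.

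\paragraph{The directed polymer.} The tree is regular, $M_s=M$ and $\rho_s=\rho$ are fixed, and $\tau=t\to\infty$. We assume that $\rho$ is bounded, that $\int e^{\lambda y}\rho(y)\dd y<\infty$ for all real $\lambda$, and that
\[
v(\beta)=\frac1\beta\ln\left[M\int e^{\beta y}\rho(y)\dd y\right]
\]
has a stationary point $\beta_c>0$. We set $\sigma^2=\beta_cv''(\beta_c)$ and take $\beta\ge\beta_c$.

\section{Recursion relations and the moments of the block size}\label{sec:recursion}

We start from the recursions of \cite{DS,DM16,DM18}. The function $G_s(x)=\av{\exp(-e^{-\beta x}Z_s)}$ is increasing, and $G_0(x)=\exp(-e^{-\beta x})$. Let $T_s$ be the convolution operator $T_su=M_s\,\rho_s*u$ and let $g_s=\rho_s*G_{s-1}$. By independence of the subtrees,
\[
G_s=g_s^{M_s}\quad\text{(regular)},\qquad G_s=e^{-M_s(1-g_s)}\quad\text{(Poisson)}.
\]
Define $\kappa_s=g_s^{M_s-1}$ in the regular case and $\kappa_s=G_s$ in the Poisson case, with $\kappa_0=G_0$. In both cases $G_s'=\kappa_s\,T_sG_{s-1}'$ and
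\begin{equation}\label{eq:basic}
G_s\le\kappa_s\le G_s^{1/2},\qquad 1-T_s(1-G_{s-1})\le G_s\le e^{-T_s(1-G_{s-1})}.
\end{equation}

In appendix~\ref{app:exact} we show that, for every polynomial $P$,
\begin{equation}\label{eq:exact}
\overline{P(\mu)}=\frac1{\mathcal N}\int L(x)\,P\!\left(-\frac1\beta\frac{\mathrm d}{\mathrm dx}\right)G'_{p-1}(x)\dd x,
\qquad L=T_p^*\kappa_pT^*_{p+1}\kappa_{p+1}\cdots T_\tau^*\kappa_\tau .
\end{equation}
Here $T_s^*$ is the adjoint of $T_s$ and acts on everything to its right. The number $\mathcal N=1-G_\tau(-\infty)$ is the probability that a configuration exists, and equals $1$ on a regular tree.

\section{Gradual and simultaneous freezing in the GREM}\label{sec:grem}

Put $A_0=\beta$ and $A_{\tau+1}=0$. For $0\le s\le\tau$, let $\nu_s$ be the Dirac mass at $0$ if $A_s>A_{s+1}$, and the Lebesgue measure on $(0,\infty)$ if $A_s=A_{s+1}$. Consider the walk $(y_0,\dots,y_\tau)$ whose law is proportional to
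\begin{equation}\label{eq:walk}
\exp\left[-\sum_{s=1}^\tau\frac{\eta_s^2}{2a_s}\right]\prod_{s=0}^\tau\nu_s(\mathrm dy_s),\qquad \eta_s=y_s-y_{s-1}.
\end{equation}
This Gaussian walk is pinned where the freezing temperature changes and is positive elsewhere. Positive Gaussian walks already govern the leading corrections in \cite{CD,DM16,DM18}.

\begin{theorem}\label{th:grem}
Assume \eqref{eq:param}, and let $\xi$ be an independent standard Gaussian variable. For every $p$ and every $j\ge2$,
\begin{equation}\label{eq:cj}
\big(\beta a_p\sqrt N\big)^j\,c_j=\E\big(\eta_p-\E\eta_p+i\sqrt{a_p}\,\xi\big)^j+O\!\left(N^{-1/2}\ln N\right).
\end{equation}
For every $k$, formula \eqref{eq:mainGREM} holds with
\begin{equation}\label{eq:Dp}
D_p=1-\frac{\Var\eta_p}{a_p}\in(0,1].
\end{equation}
\end{theorem}

For the proof we centre $\rho_s$ at $-Na_sA_s$. Then
\begin{equation}\label{eq:tilt}
M_s\rho_s(y)=N^{O(1)}\exp\left[-A_sy-\frac{y^2}{2Na_s}\right],
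\end{equation}
with a prefactor which does not depend on $y$.

\subsection{Bounds on $G_s(x)$}

\begin{lemma}\label{lem:frontGREM}
There is a constant $K$ such that, with $h=K\ln N$, for large $N$ and all $s$ and $x$,
\[
1-\kappa_s(x)\le e^{-A_s(x-h)},\qquad \kappa_s(-h)\le e^{-N^2/2}.
\]
\end{lemma}

\begin{proof}
We show by induction that there are constants $K_s\ge0$ with
\[
1-G_s(x)\le e^{-A_s(x-K_s\ln N)},\qquad G_s(-K_s\ln N)\le e^{-N^2}.
\]
By \eqref{eq:basic} this is enough. Both bounds are clear for $s=0$.

Since $1-G_{s-1}\le1$ and $A_s\le A_{s-1}$, the first bound at level $s-1$ remains true with $A_s$ in place of $A_{s-1}$. By \eqref{eq:tilt}, $T_s$ multiplies $e^{-A_sx}$ by $N^{O(1)}$. With \eqref{eq:basic} this gives the first bound at level $s$.

For the second bound we use $1-G_{s-1}\ge\frac12$ to the left of $-K_{s-1}\ln N$. This gives
\[
T_s(1-G_{s-1})(-K_s\ln N)\ge\frac12\int_{-(K_s-K_{s-1})\ln N}^\infty M_s\rho_s(y)\dd y\ge N^{A_s(K_s-K_{s-1})-C}
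\]
for large $N$, with $C$ independent of $K_s$. We choose $K_s$ so that the exponent exceeds $2$ and apply \eqref{eq:basic}.
\end{proof}

\subsection{The moments of the block size}

In \eqref{eq:exact} we move the derivatives onto $\rho_p$. The standard Gaussian density $\varphi$ satisfies $(-\mathrm d/\mathrm dy)^j\varphi(y)=\varphi(y)\,\E(y+i\xi)^j$. Hence, exactly,
\begin{equation}\label{eq:complex}
\overline{P(\mu)}=\E\,P\!\left(\frac{A_p}{\beta}+\frac{x_p-x_{p-1}}{\beta Na_p}+\frac{i\xi}{\beta\sqrt{Na_p}}\right),
\end{equation}
where $(x_0,\dots,x_\tau)$ is independent of $\xi$ and has the probability density
\begin{equation}\label{eq:spine}
\frac{1}{\mathcal N}\,G_0'(x_0)\prod_{s=1}^\tau M_s\rho_s(x_s-x_{s-1})\,\kappa_s(x_s).
\end{equation}
The imaginary part in \eqref{eq:complex} is the one found for the random energy model in \cite{DM15,DM24}. When levels freeze together, the real part fluctuates on the same scale and competes with it.

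By Lemma~\ref{lem:frontGREM}, $\mathcal N\to1$. The region where some $x_s<-h$ contributes at most $e^{CN-N^2/2}$ to any moment of $x_p-x_{p-1}$, because $\prod_sM_s\le e^{CN}$. We discard this region. By \eqref{eq:tilt} and $G_0'=\beta e^{-\beta x}\kappa_0$, what remains of \eqref{eq:spine} is proportional to
\[
\exp\left[-\sum_{s=1}^\tau\frac{(x_s-x_{s-1})^2}{2Na_s}\right]\prod_{s=0}^\tau e^{-(A_s-A_{s+1})x_s}\,\kappa_s(x_s)\,\mathbf 1_{x_s\ge-h}.
\]
In the variables $y_s=x_s/\sqrt N$ this has the form \eqref{eq:walk}, with measures $\nu_s^N$ in place of $\nu_s$. We may normalise each of them as we wish.
\begin{itemize}
\item If $A_s>A_{s+1}$, we take $\nu_s^N$ to be a probability measure. As $\frac12\le\kappa_s\le1$ beyond $2h$, the event $x_s>2h+z$ has probability at most $2e^{-(A_s-A_{s+1})z}$. So $\int|y|\,\nu_s^N(\mathrm dy)=O(h/\sqrt N)$.
\item If $A_s=A_{s+1}$, we give $\nu_s^N$ the density $\kappa_s(y\sqrt N)\mathbf 1_{y\ge-h/\sqrt N}$. By Lemma~\ref{lem:frontGREM} it is within $O(h/\sqrt N)$ of $\mathbf 1_{y>0}$ in $L^1$.
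\end{itemize}

Let $R$ be a polynomial. Integrate $R(\eta_p)\exp[-\sum\eta_s^2/2a_s]$ over all the $y_s$ but one, each against $\nu_s$ or $\nu_s^N$. These measures give mass at most $1$ to every unit interval, so the result is a bounded Lipschitz function of the remaining variable, uniformly in $N$. We can therefore replace the $\nu_s^N$ by the $\nu_s$ one at a time, each time with an error $O(h/\sqrt N)$. Dividing by the case $R=1$ gives
\[
\E\,R\!\left(\frac{x_p-x_{p-1}}{\sqrt N}\right)=\E R(\eta_p)+O\!\left(N^{-1/2}\ln N\right).
\]
With \eqref{eq:complex} this proves \eqref{eq:cj}. Formula \eqref{eq:mainGREM}, with $D_p=1-\Var\eta_p/a_p$, follows from \eqref{eq:Taylor}.

\subsection{The sign and the value of $D_p$}

It remains to show that $\Var\eta_p<a_p$. This is clear if $y_{p-1}$ and $y_p$ are both pinned.

Otherwise $\eta_p$ has a density $\phi(\eta)=e^{-\eta^2/2a_p}\omega(\eta)$. The constraints on the walk are convex, so $\omega$ is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}. Moreover $\omega$ is bounded and tends to $0$ as $\eta\to+\infty$, because $y_{p-1}\ge0$ and the later Gaussian steps must bring the walk back to $0$. In particular $\omega$ is not an exponential function.

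Let $\phi_0$ be the Gaussian density with mean $\E\eta_p$ and variance $a_p$. The ratio $\phi/\phi_0$ is log-concave and not constant, so $\{\phi\ge\phi_0\}$ is an interval. Its ends $\eta_\pm$ are finite, since a single change of sign of $\phi-\phi_0$ would make the two means differ. Therefore
\[
\Var\eta_p-a_p=\int(\eta-\eta_-)(\eta-\eta_+)\big(\phi-\phi_0\big)\dd\eta<0,
\]
and Theorem~\ref{th:grem} is proved. \qed

\medskip
For gradual freezing with $\beta>A_1$, every $y_s$ is pinned and $D_p=1$. The coefficient of $F_k''$ in \eqref{eq:mainGREM} is then $-\epsilon B_p/\beta^2$, as found at the end of section 4 of \cite{DM18}.

For two levels with $\beta>A_1=A_2$, the variable $y_1$ is the modulus of a Gaussian of variance $a_1a_2/(a_1+a_2)$. Thus
\[
D_1=1-\Big(1-\frac2\pi\Big)\frac{a_2}{a_1+a_2},\qquad D_2=1-\Big(1-\frac2\pi\Big)\frac{a_1}{a_1+a_2}.
\]

For any number of identical levels with $\beta>A_1$, the amplitude is a finite sum. Take $a_s=1$. With normalised Gaussian steps, the positive bridges of length $n$ have total weight $z_n=(2\pi n^3)^{-1/2}$ \cite{DM16}, since exactly one cyclic shift of a bridge is positive. An integration by parts in $y_s$ gives, for $1\le s<\tau$,
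\[
\E\eta_s-\E\eta_{s+1}=\frac{z_sz_{\tau-s}}{z_\tau},\qquad
\E\eta_s^2-\E\eta_{s+1}^2=\frac{z_sz_{\tau-s}}{z_\tau}\,(e_{\tau-s}-e_s).
\]
Here $e_n$ is the mean first step of a positive bridge of length $n$. By the first relation and time reversal, $e_n=\sum_{s=1}^{n-1}z_sz_{n-s}/(2z_n)$. Finally $\sum_s\E\eta_s=0$, and $\sum_s\E\eta_s^2=\tau-1$ because the steps form a standard Gaussian vector on a cone of dimension $\tau-1$. These relations determine every $D_p$.

\section{The directed polymer on a tree}\label{sec:polymer}

The errors in section~\ref{sec:grem} are not uniform in $\tau$, so the polymer needs a different argument. Define
\begin{equation}\label{eq:gammaU}
\begin{aligned}
\gamma&=\tfrac32, & U(q)&=\sqrt{\frac2\pi}\,\frac{1-2q}{\sqrt{q(1-q)}} &&\text{if }\beta>\beta_c,\\
\gamma&=\tfrac12, & U(q)&=\sqrt{\frac2\pi}\,\sqrt{\frac{1-q}{q}} &&\text{if }\beta=\beta_c .
\end{aligned}
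\end{equation}
Then \eqref{eq:Dq} reads $D(q)=2\gamma+U(q)^2$.

We fix $q_0>0$, and all estimates are uniform in $q_0\le q\le1-q_0$. We write $X\lesssim Y$, or $X=\tO(Y)$, when $|X|\le C(\ln t)^C\,Y$ for some constant $C$. A quantity is \emph{negligible} if it decays faster than every power of $t$.

\begin{theorem}\label{th:polymer}
For the directed polymer of section~\ref{sec:models}, the moments $J_j=\overline{(\beta_c-\beta\mu)^j}$ satisfy
\begin{equation}\label{eq:J}
J_1=\frac{U(q)}{\sigma\sqrt t}+\tO(t^{-1}),\quad
J_2=-\frac{2\gamma}{\sigma^2t}+\tO(t^{-3/2}),\quad
J_j=\tO(t^{-3/2})\ \ (j\ge3).
\end{equation}
For every $k$, formulas \eqref{eq:mainDP} and \eqref{eq:Dq} hold.
\end{theorem}

The last statement follows from \eqref{eq:J} and \eqref{eq:Taylor}, since $\beta^2c_2=J_2-J_1^2$ and $c_j=\tO(t^{-3/2})$ for $j\ge3$.

To prove \eqref{eq:J} we write $A=\beta_c$ and translate $\rho$ so that $v(A)=0$. Then $\varrho(y)=Me^{Ay}\rho(y)$ is a probability density with mean $0$, variance $\sigma^2$ and all exponential moments. It is square integrable because $\rho$ is bounded.

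\subsection{Bounds on $G_s(x)$}

We use two known results, whose hypotheses are implied by ours. The variable $\min_{\mathcal C}E_{\mathcal C}-\frac{3}{2A}\ln s$, for a tree of height $s$, converges in law \cite{Aidekon}. At $\beta=A$, the variable $\sqrt s\,Z_s$ converges in probability to an almost surely positive limit \cite{AS}. Set
\[
m_s=-\frac\gamma A\ln(1+s).
\]
In both cases $e^{-\beta m_s}Z_s$ is then bounded away from zero in probability. So there is $y_0$ such that $G_s(m_s-y_0)\le\frac12$ for all $s$.

\begin{lemma}\label{lem:frontDP}
For all $s$, all $x$ and all $y\ge0$,
\[
1-\kappa_s(x)\le e^{-Ax},\qquad \kappa_s(m_s-y)\le Ce^{-2Ay}.
\]
\end{lemma}

\begin{proof}
The first bound follows by induction from \eqref{eq:basic}, because $T_s$ leaves $e^{-Ax}$ unchanged.

For the second, take $y$ large and $j=\min(s,\lceil2\log_My\rceil)$. Consider the event that one of the $M^j$ paths of length $j$ from the root has $\sum X<-y/2$. For every $\lambda>0$ its probability is at most
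\[
\Big(M\int e^{-\lambda x}\rho(x)\dd x\Big)^je^{-\lambda y/2}\le y^{C(\lambda)}e^{-\lambda y/2}.
\]
Conditioning on these $j$ generations and using $m_s\le m_{s-j}$, we get
\[
G_s(m_s-y)\le y^{C(\lambda)}e^{-\lambda y/2}+G_{s-j}(m_{s-j}-y/2)^{M^j}.
\]
The last term is at most $2^{-y^2}$ if $j<s$, and at most $\exp(-e^{\beta y/2})$ if $j=s$. Take $\lambda>8A$ and use $\kappa_s\le G_s^{1/2}$.
\end{proof}

\subsection{Two random walks with absorption}

Let $n=p-1=t-r$, and let $\varrho^-(y)=\varrho(-y)$. The functions $f_s=e^{Ax}G_s'$ satisfy
\begin{equation}\label{eq:f}
f_0=\beta e^{-(\beta-A)x}G_0,\qquad f_s=\kappa_s\,(\varrho*f_{s-1}).
\end{equation}
We put $f=f_n$. In the same way $l=e^{-A(x-m_t)}L$ is given by
\begin{equation}\label{eq:l}
l_0=e^{-A(x-m_t)}\kappa_t,\qquad l_s=\kappa_{t-s}\,(\varrho^-*l_{s-1})\quad(s<r),\qquad l=\varrho^-*l_{r-1}.
\end{equation}
Formula \eqref{eq:exact} becomes
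\begin{equation}\label{eq:I}
J_j=(1+t)^\gamma I_j,\qquad I_j=\int l\,f^{(j)}\dd x .
\end{equation}
In particular $I_0=(1+t)^{-\gamma}$ exactly.

By Lemma~\ref{lem:frontDP}, $l_0\le Ce^{-A|x-m_t|}$, so the integrals of the $l_s$ and of $l$ are bounded. For $f$ we have
\begin{equation}\label{eq:mixture}
f_s(x)=\big\langle Z_s^{A/\beta}f_0(x-\beta^{-1}\ln Z_s)\big\rangle,\qquad
\big\langle Z_s^{A/\beta}\big\rangle\le\Big\langle\sum_{\mathcal C}e^{-AE_{\mathcal C}}\Big\rangle=1 .
\end{equation}
Hence $f_s$ and each of its derivatives are bounded uniformly in $s$.

We write $\hat u(\theta)=\int e^{i\theta x}u(x)\dd x$ and $\chi=\hat\varrho$. When $\beta=A$, the function $f$ tends exponentially to $0$ at $-\infty$ and to $A$ at $+\infty$, and we define $\hat f=i\widehat{f'}/\theta$. In both cases \eqref{eq:mixture} gives
\begin{equation}\label{eq:highfreq}
|\hat f(\theta)|\le\left|\Gamma\!\left(1-\frac{A+i\theta}{\beta}\right)\right|,
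\end{equation}
which decays exponentially in $|\theta|$.

Now let $h=(\ln t)^2$, and \emph{translate all the functions $\kappa_s$, $f_s$, $l_s$ and $l$ to the right by $2h$}. This changes neither $I_j$ nor \eqref{eq:highfreq}. By Lemma~\ref{lem:frontDP} we then have, for all $s\le t$,
\begin{equation}\label{eq:wall}
\kappa_s(h)\ \text{is negligible},\qquad 1-\kappa_s(x)\le e^{-A(x-2h)}.
\end{equation}
So \eqref{eq:f} and \eqref{eq:l} describe centred random walks which are absorbed in a layer of width $O(h)$. The following estimates are proved in appendix~\ref{app:fourier}.

\begin{lemma}\label{lem:fourier}
Let $\vartheta=\min(|\theta|,1)$ and $w=(1+t\vartheta^2)^{-1}$. There are real numbers $b,b'=\tO(1)$, independent of $\theta$, such that for all $\theta\neq0$
\begin{align}
\im\hat l&=b\,\theta\,e^{-r\sigma^2\theta^2/2}+\tO\big(t^{-1/2}\vartheta w\big),
&|\hat l|&\lesssim t^{-1/2}w\,|\chi|,\label{eq:lhat}\\
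\im\hat f&=b'\theta^{2\gamma-2}e^{-n\sigma^2\theta^2/2}+\tO\big(t^{1-\gamma}\vartheta w\big),
&\vartheta|\hat f|&\lesssim t^{1/2-\gamma}w^{1/2}.\label{eq:fhat}
\end{align}
\end{lemma}

\subsection{The moments of the block size}

By \eqref{eq:highfreq}, the frequencies $|\theta|>h$ make a negligible contribution to every integral below which involves $\hat f$ or the error term in \eqref{eq:fhat}.

\paragraph{Moments of order $j\ge3$.} For $|\theta|\le h$ we have $|\theta|^j\lesssim\vartheta^3$. Parseval's formula and Lemma~\ref{lem:fourier} give
\[
I_j\lesssim t^{-\gamma}\int_{-h}^h\vartheta^2w^{3/2}\dd\theta\lesssim t^{-\gamma-3/2},
\]
which is the last claim in \eqref{eq:J}.

\paragraph{Reduction to odd parts.} By \eqref{eq:wall} and the exponential tails of $\varrho$, both $\int_{-\infty}^0l$ and $\sup_{x\le0}f$ are negligible. The derivatives of $f$ are bounded, so the Landau--Kolmogorov interpolation inequality on a half line shows that $\sup_{x\le0}|f^{(j)}|$ is negligible too. Put $l_o(x)=l(x)-l(-x)$ and $f_o(x)=f(x)-f(-x)$. Up to a negligible error,
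\begin{equation}\label{eq:odd}
I_j=\int_0^\infty l_o\,f_o^{(j)}\dd x .
\end{equation}

The transforms of $l_o$ and $f_o$ are $2i\im\hat l$ and $2i\im\hat f$. Let $\varphi_s$ be the centred Gaussian density of variance $s\sigma^2$. The main terms of Lemma~\ref{lem:fourier} correspond to
\[
l_*=-2b\,\varphi_r',\qquad
f_*=\begin{cases}-2b'\varphi_n'&(\beta>A),\\[2pt] 2b'\int_0^x\varphi_n&(\beta=A).\end{cases}
\]
Let $I_j^*=\int_0^\infty l_*f_*^{(j)}\dd x$. We claim that
\begin{equation}\label{eq:claim}
I_j=I_j^*+\tO\big(t^{-\gamma-(j+1)/2}\big),\qquad j=0,1,2 .
\end{equation}

\paragraph{The cases $j=0$ and $j=2$.} The integrand of \eqref{eq:odd} is even, so by Parseval's formula the integral equals
\begin{equation}\label{eq:parseval}
\frac{(-1)^{j/2}}{\pi}\int\theta^j\,\im\hat l\;\im\hat f\dd\theta .
\end{equation}
(For $j=0$ and $\beta=A$ one first integrates by parts, using the integrable primitive of $l_o$.) Insert \eqref{eq:lhat} and \eqref{eq:fhat}. Up to logarithms, the two products of a main term with an error term contribute at most
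\[
\int\big(t^{1-\gamma}|\theta|^{j+2}+t^{-1/2}|\theta|^{j+2\gamma-1}\big)e^{-ct\theta^2}\dd\theta\lesssim t^{-\gamma-(j+1)/2}.
\]
The product of the two errors contributes $\tO\big(t^{1/2-\gamma}\int_{-h}^h\theta^j\vartheta^2w^2\dd\theta\big)$. This is $\tO(t^{-\gamma-1})$ for $j=0$ and $\tO(t^{-\gamma-3/2})$ for $j=2$.

\paragraph{The case $j=1$.} Let $\delta l=l_o-l_*$ and $\delta f=f_o-f_*$. Plancherel's formula and Lemma~\ref{lem:fourier} give the $L^2$ bounds
\[
\|\delta l\|\lesssim t^{-5/4},\qquad\|\delta f\|\lesssim t^{1/4-\gamma},\qquad\|\delta f'\|\lesssim t^{-\gamma}.
\]
For the part $|\theta|>1$ of $\delta l$ we used $|\hat l|\lesssim t^{-3/2}|\chi|$ and $\chi\in L^2$. We also have $\|l_*'\|\lesssim t^{-5/4}$ and $\|f_*'\|\lesssim t^{1/4-\gamma}$. Since $l_*(0)=0$, an integration by parts gives
\[
\int_0^\infty l_of_o'\dd x-I_1^*=\int_0^\infty\big(\delta l\,f_*'-l_*'\,\delta f+\delta l\,\delta f'\big)\dd x .
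\]
By the Cauchy--Schwarz inequality this is $\tO(t^{-\gamma-1})$. This completes the proof of \eqref{eq:claim}.

\paragraph{The main terms.} Since $I_0=(1+t)^{-\gamma}$, the case $j=0$ of \eqref{eq:claim} gives $(1+t)^\gamma I_0^*=1+\tO(t^{-1/2})$. So we need only the ratios $I_j^*/I_0^*$, from which the unknown numbers $b$ and $b'$ cancel. From \eqref{eq:parseval} and $r+n=t$,
\[
\frac{I_2^*}{I_0^*}=-\frac{\int|\theta|^{2\gamma+1}e^{-t\sigma^2\theta^2/2}\dd\theta}{\int|\theta|^{2\gamma-1}e^{-t\sigma^2\theta^2/2}\dd\theta}=-\frac{2\gamma}{\sigma^2t}.
\]
Next, $\varphi_r\varphi_n$ is proportional to $e^{-x^2/2\ell^2}$ with $\ell^2=\sigma^2tq(1-q)$. For $\beta>A$,
\[
\frac{I_1^*}{I_0^*}=\frac{\int_0^\infty x\,\big(1-\frac{x^2}{n\sigma^2}\big)e^{-x^2/2\ell^2}\dd x}{\int_0^\infty x^2e^{-x^2/2\ell^2}\dd x}=\sqrt{\frac2\pi}\,\frac{1-2q}{\ell}.
\]
For $\beta=A$, after an integration by parts in $I_0^*$,
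\[
\frac{I_1^*}{I_0^*}=\frac{\int_0^\infty x\,e^{-x^2/2\ell^2}\dd x}{r\sigma^2\int_0^\infty e^{-x^2/2\ell^2}\dd x}=\sqrt{\frac2\pi}\,\frac{\ell}{r\sigma^2}.
\]
In both cases the ratio is $U(q)/(\sigma\sqrt t)$. With \eqref{eq:I} and \eqref{eq:claim} this proves Theorem~\ref{th:polymer}. \qed

\medskip
\noindent\emph{Remark.} The formula for $J_1$ says that
\[
\av{Y_2}=1-\frac{\beta_c}\beta+\frac{U(q)}{\beta\sigma\sqrt t}+\tO(t^{-1}).
\]
Now $-\sqrt{2\pi}\,U'(q)$ equals $[q(1-q)]^{-3/2}$ for $\beta>\beta_c$ and $q^{-3/2}(1-q)^{-1/2}$ for $\beta=\beta_c$. So this is the integrated form of the leading correction predicted in \cite{DM16}. The second moment $J_2$ does not depend on $q$ at leading order. Its amplitude is set by the same number $\gamma$ as the logarithmic shift $m_t$ of the front.

\section{The sign of the variance at finite size}\label{sec:sign}

The sign of $c_2$ does not depend on the tree structure. It follows from symmetry and from the log-concavity of a Gibbs weight as a function of the disorder. These two ingredients have recently been used to prove asymptotic Ghirlanda--Guerra identities (see \cite{ALMP} and the references given there). The following short application shows that they also account for the sign found above.

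\begin{proposition}\label{prop:sign}
Let $\Omega$ be a finite set of configurations whose energies are linear functions of a random vector $g$ with a log-concave density. Suppose that a group acts transitively on $\Omega$ and preserves both the overlaps and the joint law of the energies. Suppose also that self-overlaps equal $1$. Then $c_2\le0$ for every $\beta$ and every $q\le1$. The inequality is strict if $g$ is Gaussian and some pair of configurations has overlap less than $q$.
\end{proposition}

\begin{proof}
Fix a configuration $\mathcal C$, with Gibbs weight $W_{\mathcal C}$. Let $W$ be the total weight of the configurations whose overlap with $\mathcal C$ is at least $q$. If their Boltzmann factors are multiplied by $e^u$, the weight of $\mathcal C$ becomes
\[
W_{\mathcal C}(u)=\frac{W_{\mathcal C}\,e^u}{1-W+We^u}.
\]
Its logarithm is a linear function of $(g,u)$ minus the logarithm of a sum of exponentials of linear functions, so it is concave. By Pr\'ekopa's theorem, $R(u)=|\Omega|\av{W_{\mathcal C}(u)}$ is log-concave. By transitivity,
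\[
R(0)=1,\qquad R'(0)=1-\av{Y_2},\qquad R''(0)=1-3\av{Y_2}+2|\Omega|\av{W_{\mathcal C}W^2}.
\]
Also $|\Omega|\av{W_{\mathcal C}W^2}\ge\av{Y_3}$, because the left side constrains only two of the three overlaps. Hence $c_2\le(\ln R)''(0)\le0$.

In the Gaussian case, let $e^{-\Phi(g,u)}$ be the product of $W_{\mathcal C}(u)$ and the density of $g$. If $W<1$, the Hessian of $\Phi$ is positive definite. The Brascamp--Lieb inequality \cite{BL}, for the measure proportional to $e^{-\Phi}\mathrm dg$, then gives
\[
(\ln R)''=\Var\Phi_u-\E\Phi_{uu}\le\E\big[\Phi_{ug}\Phi_{gg}^{-1}\Phi_{gu}-\Phi_{uu}\big]<0.\qedhere
\]
\end{proof}

The proposition applies to regular trees with log-concave $\rho_s$. By gauge symmetry it also applies to the Sherrington--Kirkpatrick and Ising $p$-spin models in zero field.

\section{Summary}

Parisi's relations survive the leading finite size correction when the levels of a tree freeze together, but they fail at the next order. For the GREM we have expressed the resulting variance of the block size through a positive Gaussian walk and shown that it is strictly negative. For the directed polymer on a tree we have obtained the universal amplitude \eqref{eq:Dq}, both at the transition and below it.

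Several questions remain. The method gives the relations between the $\av{Y_k}$ at order $1/t$, but not the term of that order in $\av{Y_2}$ itself. The divergences of $D(q)$ at the ends of the interval point to different behaviour when $r$ or $t-r$ stays finite. Energies on a lattice are excluded here, and for the random energy model they are known to modify \eqref{eq:Parisi} even in the limit \cite{DM22}. Finally, for $p$-spin models Proposition~\ref{prop:sign} gives the sign of the variance, and it would be interesting to find its size.

\appendix

\section{Derivation of the formula for $\overline{P(\mu)}$}\label{app:exact}

We use the generating function of \cite{DM16,DM18}. In a tree of height $s\ge p-1$, let $Z_s^u$ be the contribution to $Z_s$ of the paths through a vertex $u$ of level $p-1$. Define
\[
H_s^{k}(x)=\frac{\beta}{\Gamma(k)}\Big\langle\sum_u\big(e^{-\beta x}Z_s^u\big)^k\exp\big(-e^{-\beta x}Z_s\big)\Big\rangle .
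\]
For $Z>0$ we have $Z^{-k}=\frac{\beta}{\Gamma(k)}\int e^{-k\beta x}\exp(-e^{-\beta x}Z)\dd x$. Hence $\mathcal N\av{Y_k}=\int H_\tau^k\dd x$.

For $s\ge p$, single out the child of the root which leads to $u$. Summing over this child and averaging over its energy gives $T_sH^k_{s-1}$. The other children give the independent factor $\kappa_s$. In the Poisson case this is because the other points of a Poisson process, given one of them, form the same Poisson process. So $H_s^k=\kappa_sT_sH^k_{s-1}$, and
\[
\mathcal N\av{Y_k}=\int L\,H^k_{p-1}\dd x .
\]

At $s=p-1$ the sum over $u$ has a single term. Direct differentiation gives
\[
H^1_{p-1}=G'_{p-1},\qquad H^{k+1}_{p-1}=\Big(1+\frac{1}{k\beta}\frac{\mathrm d}{\mathrm dx}\Big)H^k_{p-1}.
\]
Since $F_k(1-\mu)=\prod_{j=1}^{k-1}(1-\mu/j)$, this proves \eqref{eq:exact} for $P(\mu)=F_k(1-\mu)$. The general case follows by linearity.

\section{Fourier transforms of the absorbed walks}\label{app:fourier}

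We prove Lemma~\ref{lem:fourier} by treating the absorbed mass as a source term in a linear equation. A similar device is used for Fisher--KPP fronts in \cite{BBD}.

Consider a sequence $u_s=k_s\,(\varrho*u_{s-1})$ for $1\le s\le m$, where $q_0t/2\le m\le t$. We assume that $0\le k_s\le1$, that $1-k_s\le e^{-A(x-2h)}$, and that $k_s$ is negligible on $x\le h$ for $s<m$. There are two kinds of initial condition:
\begin{itemize}
\item[(i)] $0\le u_0\le Ce^{-c|x-x_*|}$ with $x_*=2h+O(\ln t)$. We then put $\zeta=\frac32$.
\item[(ii)] $u_0(x)=A\exp(-e^{-A(x-2h)})$. We then put $\zeta=\frac12$.
\end{itemize}
Case (i) covers $f$ for $\beta>A$. With $\varrho^-$ in place of $\varrho$, it also covers $l_{r-1}$ and $l$, the latter with $k_m=1$. Case (ii) covers $f$ for $\beta=A$.

The density absorbed at step $s$ is $d_s=(1-k_s)(\varrho*u_{s-1})\ge0$. Iterating $u_s=\varrho*u_{s-1}-d_s$ gives
\begin{equation}\label{eq:duhamel}
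\hat u_m=\chi^m\hat u_0-\sum_{s=1}^m\chi^{m-s}\hat d_s .
\end{equation}

\subsection{The absorbed mass}

We use the standard ballot estimates (see \cite{Aidekon,Shi}). For a centred random walk with finite nonzero variance, started at $x_0\ge0$, and for $z\ge0$,
\begin{align}
\mathbb P(x_1,\dots,x_s\ge0)&\le C(1+x_0)\,s^{-1/2},\label{eq:ballot1}\\
\mathbb P(x_1,\dots,x_s\ge0,\ x_s\le z)&\le C(1+x_0)(1+z)^2s^{-3/2}.\label{eq:ballot2}
\end{align}
They imply
\begin{equation}\label{eq:sink}
\int(1+x^2)\,d_s(x)\dd x\lesssim s^{-\zeta}.
\end{equation}

To see this, write the left side as an integral over walks $x_0,\dots,x_s$ with the weight
\[
u_0(x_0)\,k_1(x_1)\cdots k_{s-1}(x_{s-1})\,\big(1-k_s(x_s)\big)(1+x_s^2).
\]
Even without the factors $k_1,\dots,k_{s-1}$, this integral is at most a power of $t$. Each of the following sets of walks makes a negligible contribution:
\begin{itemize}
\item those with $x_i\le h$ for some $i<s$, because of $k_i$ or of the left tail of $u_0$;
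\item those with $x_s>3h$, because of $1-k_s$ and the boundedness of $u_0$;
\item those with $x_{s-1}>h$ and $x_s<0$, because of the tails of $\varrho$ and the boundedness of $u_0$;
\item in case (i), those with $x_0>3h$.
\end{itemize}
The remaining walks stay nonnegative and end in $[0,3h]$. In case (i) they also start there, and we apply \eqref{eq:ballot2}. In case (ii) we bound $u_0$ by $A$, reverse time and apply \eqref{eq:ballot1}. This proves \eqref{eq:sink}.

In case (i) the same argument, with \eqref{eq:ballot1}, also gives
\begin{equation}\label{eq:mass}
\int u_{\lfloor m/2\rfloor}\dd x\lesssim t^{-1/2}.
\end{equation}

\subsection{Estimates on $\hat u_m$}

Since $\varrho$ is a centred density with a finite third moment, $|\chi|\le e^{-c\vartheta^2}$ for all $\theta$, and
\begin{equation}\label{eq:clt}
\big|\chi^s-e^{-s\sigma^2\theta^2/2}\big|\le Cs|\theta|^3e^{-cs\theta^2}\qquad(|\theta|\le1).
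\end{equation}
The constant $c>0$ may decrease from line to line.

Say that a function $z(\theta)$ \emph{has size} $B(\theta)$ if $|z|\lesssim B$ and $|\im z|\lesssim\vartheta B$. Sizes add under sums and multiply under products. By \eqref{eq:clt} and \eqref{eq:sink}, uniformly in $s\le t$,
\[
\chi^s\ \text{has size }e^{-cs\vartheta^2},\qquad \chi^s-1\ \text{has size }s\vartheta^2,\qquad \hat d_s\ \text{has size }s^{-\zeta}.
\]
Since $\sum_{j=0}^te^{-cj\vartheta^2}\le Ctw$, the terms $s>m/2$ of \eqref{eq:duhamel} have total size $t^{1-\zeta}w$.

\paragraph{Case (i).} The other terms of \eqref{eq:duhamel} can be written as
\[
\chi^m\alpha+\sum_{s\le m/2}\chi^{m-s}(\chi^s-1)\,\hat d_s,\qquad \alpha=\hat u_0-\sum_{s\le m/2}\hat d_s .
\]
The first sum has size $t^{1/2}\vartheta^2e^{-ct\vartheta^2}$, and hence size $t^{-1/2}w$.

By \eqref{eq:sink}, $|\alpha|\lesssim1$ and $\alpha(\theta)=\alpha(0)+ib\theta+\tO(\theta^2)$, where $b$ is real and $b=\tO(1)$. Conservation of mass shows that $\alpha(0)$ is the integral in \eqref{eq:mass}, so $\alpha(0)\chi^m$ has size $t^{-1/2}w$. For $|\theta|\le1$, formula \eqref{eq:clt} gives
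\[
\chi^m\big(\alpha-\alpha(0)\big)-ib\,\theta e^{-m\sigma^2\theta^2/2}\lesssim\theta^2e^{-ct\theta^2}\lesssim t^{-1/2}\vartheta w .
\]
For $|\theta|>1$ both terms on the left are exponentially small in $t$. Therefore
\[
\hat u_m-ib\,\theta e^{-m\sigma^2\theta^2/2}\quad\text{has size}\quad t^{-1/2}w,
\]
and in particular $|\hat u_m|\lesssim t^{-1/2}w$.

As $\vartheta w^{1/2}\le t^{-1/2}$, this gives \eqref{eq:fhat} for $\beta>A$. Applied to $l$, it gives the first part of \eqref{eq:lhat}. Applied to $l_{r-1}$, it gives the second part, because $|\hat l|=|\chi|\,|\hat l_{r-1}|$.

\paragraph{Case (ii).} The terms $s\le m/2$ of the sum in \eqref{eq:duhamel} have total size $t^{1/2}e^{-ct\vartheta^2}$. So the whole sum has size $t^{1/2}w$.

The first term is $i\chi^m\widehat{u_0'}/\theta$, and $\vartheta$ times its modulus is at most $Ae^{-ct\vartheta^2}$. The real part of $\widehat{u_0'}$ is $A+\tO(\theta^2)$ and its imaginary part is $\tO(|\theta|)$. For $|\theta|\le1$, formula \eqref{eq:clt} therefore gives
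\[
\im\big(\chi^m\hat u_0\big)-\frac A\theta\,e^{-m\sigma^2\theta^2/2}\lesssim\big(|\theta|+t\theta^2\big)e^{-ct\theta^2}\lesssim t^{1/2}\vartheta w .
\]
For $|\theta|>1$ both terms on the left are again exponentially small. This proves \eqref{eq:fhat} for $\beta=A$, with $b'=A$. \qed

\end{document}
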